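# Containment of ∃-Window Jumping Automata over Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jumping Büchi automaton may reorder its input before reading it. In the ∃-window semantics of Almagor and Yizhaq, an infinite word is accepted if, for some $k$ that may depend on the word, permuting the letters within consecutive windows of length $k$ yields a word accepted in the usual sense. The resulting languages need not be $\omega$-regular, and the decidability of their containment, equivalence and universality has been open.

We show that all three problems are decidable. They are coNEXP-complete in general, and PSPACE-complete over every fixed alphabet with at least two letters.

The main step is an exchange of quantifiers. If every word of one automaton has a window length with which the other accepts it, then a single computable length serves all these words, provided that a finite prefix may be permuted freely. The proof builds on the type profiles that Abu Nassar and Almagor introduced for round simulation of transducers.

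## 1. Introduction

Many systems do not process requests in order of arrival. They collect a batch, arrange it conveniently, and only then act. Jumping automata [MZ12] model the extreme case in which the entire input is one batch: a finite word is accepted if some permutation of it has an accepting run.

Almagor and Yizhaq [AY23] extended this model to infinite words and proposed three semantics. The first allows arbitrary permutations. The second cuts the word into windows of a fixed length $k$ and permutes each window. The third, the *∃-window semantics*, also permutes windows, but lets $k$ depend on the word. We write $\mathfrak J_\exists(\mathcal B)$ for the language of a Büchi automaton $\mathcal B$ under this semantics.

The standard decision problems for the first two semantics are solved in [AY23], using semilinear sets and $\omega$-regular languages, respectively. For the third, containment, equivalence and universality are not resolved there and, to our knowledge, have remained open. The following example shows one source of difficulty.

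**Example 1.1.** A server performs tasks of kinds $a$ and $b$, and needs a setup step $c$ to switch between them. Its legal schedules are $L(\mathcal B)=((a^*+b^*)c)^\omega$. A client promises only to issue infinitely many setup steps, so its streams are $L(\mathcal A)=((a+b)^*c)^\omega$. Can every stream be served with a suitable batch size?

Every ultimately periodic stream can. For large $k$, each window contains at least two $c$'s and can be arranged as $a^icb^jc^l$ with $l\ge1$. However, for every $k\ge 2$ the stream $c\,ab\,c\,(ab)^2c\,(ab)^3\cdots$ has a window containing $a$ and $b$ but no $c$. Thus $\mathfrak J_\exists(\mathcal A)\not\subseteq\mathfrak J_\exists(\mathcal B)$, although no counterexample is ultimately periodic.

Our main result is the following.

**Theorem 1.2.** *Containment, equivalence and universality of Büchi automata under the ∃-window semantics are coNEXP-complete. Over every fixed alphabet with at least two letters, they are PSPACE-complete.*

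Our starting point is the work of Abu Nassar and Almagor [AA23], who decide whether some round length $k$ makes one transducer simulate another on finite words. They treat a round as a single letter, assign to its Parikh vector a *type* describing its effect on both machines at once, and show that the set of types occurring at length $k$, the *type profile*, takes no new values beyond a computable bound.

Their question has the form "there is $k$ such that for all words", whereas ours has the form "for all words there is $k$". A counterexample must therefore defeat all window lengths simultaneously. To construct one, we refine type profiles so that they retain the Parikh vectors of rounds as affine functions of $k$. This lets us stretch a counterexample for one large $k$ to larger lengths, and then splice the stretched copies into a single word.

### Related Work

Over finite words, containment of jumping automata is containment of Parikh images, which is coNEXP-complete [HH16]. We derive our general lower bound from this result. Our PSPACE lower bound uses padding to neutralize an unknown window length, as does the one in [AA23]. Quantitative restrictions on jumping over finite words are studied in [ADS25].

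Several tools below are classical. Rejecting pairs and the use of Ramsey's theorem go back to Büchi [Büc62]. The division of Parikh vectors into cells follows the geometric treatment of Kopczyński and To [KT10]. The observation that a linear system with a parameter eventually behaves uniformly underlies asymptotic linear programming [Jer73].

### Paper Organization

Section 2 fixes notation and introduces types. Section 3 defines the semantics and explains why the usual approaches to containment fail. Section 4 proves Theorem 1.2: we give an overview in Section 4.1, prove the quantifier exchange in Section 4.2, and establish the complexity bounds in Sections 4.3 and 4.4. Section 5 gives an application to transducers, and Section 6 lists open questions.

## 2. Preliminaries

**Automata.** A *Büchi automaton* $\mathcal A=\langle\Sigma,Q,Q_0,\delta,F\rangle$ is a nondeterministic automaton that accepts an infinite word if some run on it starts in $Q_0$ and visits $F$ infinitely often. Its language is $L(\mathcal A)$, and $|\mathcal A|=|Q|$. Over finite words we speak of NFAs. Throughout, $d=|\Sigma|$.

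**Words and rounds.** Positions are numbered from $0$, and $w[i:j]$ is the factor at positions $i,\dots,j-1$. If $w$ is infinite, or its length is divisible by $k$, then its *$k$-rounds* (or *windows*) are the factors $w[rk:(r+1)k]$. We write $w\asymp_k w'$ if the two words have the same length and corresponding $k$-rounds are permutations of each other. If $k\mid k'$ and both relations are defined, then $w\asymp_k w'$ implies $w\asymp_{k'}w'$.

**Parikh vectors.** The vector $\mathfrak P(u)\in\mathbb N^\Sigma$ counts the occurrences of each letter in $u$. The *length* $|v|$ of a nonnegative vector is the sum of its entries. For a vector $b$ and a finite set $P$ of *periods*, let
$$\mathrm{Lin}(b,P)=\Big\{b+\sum_{p\in P}\lambda_pp:\lambda_p\in\mathbb N\Big\},$$
and let $\mathrm{cone}(P)$ be the set of nonnegative rational combinations of $P$.

We use basic facts about polyhedra [Sch86], together with the normal form of [KT10]. The linear independence below is obtained by the discrete Carathéodory theorem (see [CH16]).

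**Fact 2.1.** *The Parikh image of an $m$-state NFA over $d$ letters is a finite union of sets $\mathrm{Lin}(b,P)$ with $P$ linearly independent and all entries at most $(m+d)^{\mathrm{poly}(d)}$. Such a representation is computable in time $(m+d)^{\mathrm{poly}(d)}$.*

**Types.** A *type* of a Büchi automaton $\mathcal B$ with states $Q$ is a subset of $Q\times\{0,1\}\times Q$. Types form a finite monoid under
$$\sigma\sigma'=\{(s,\max(f,f'),s''):(s,f,s')\in\sigma,\ (s',f',s'')\in\sigma'\}.$$
The identity is $\mathrm{Id}=\{(s,0,s):s\in Q\}$, and the product is monotone with respect to inclusion.

The *flag* of a path is $1$ if some state on it after the first is accepting, and $0$ otherwise. For $v\in\mathbb N^\Sigma$, let $\tau_{\mathcal B}(v)$ consist of the triples $(s,f,s')$ such that some word with Parikh vector $v$ labels a path from $s$ to $s'$ with flag $f$. For a finite word $u$ with $k$-rounds $\alpha_1,\dots,\alpha_m$, put
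$$\tau^k_{\mathcal B}(u)=\tau_{\mathcal B}(\mathfrak P(\alpha_1))\cdots\tau_{\mathcal B}(\mathfrak P(\alpha_m)).$$
These are the types of [AA23], with a flag added for the Büchi condition. The next observation is immediate.

**Observation 2.2.** *We have $(s,f,s')\in\tau^k_{\mathcal B}(u)$ iff some $u'\asymp_k u$ labels a path from $s$ to $s'$ with flag $f$. Hence, if $k\mid k'$ and $k'$ divides $|u|$, then*
$$\tau^k_{\mathcal B}(u)\subseteq\tau^{k'}_{\mathcal B}(u)\subseteq\tau_{\mathcal B}(\mathfrak P(u)).$$

Let $\sigma$ and $E$ be types with $E$ idempotent, that is, $EE=E$. The pair $(\sigma,E)$ is *accepting* if $(s_0,f,s)\in\sigma E$ and $(s,1,s)\in E$ for some initial state $s_0$, state $s$ and flag $f$. Otherwise it is *rejecting*.

**Lemma 2.3.** *Let $w=u_0u_1u_2\cdots$, where each $|u_i|$ is a positive multiple of $k$. Suppose that $(\sigma,E)$ is rejecting, $\tau^k_{\mathcal B}(u_0)\subseteq\sigma$, and $\tau^k_{\mathcal B}(u_i)\subseteq E$ for all $i\ge1$. Then $\mathcal B$ accepts no word $w'\asymp_k w$.*

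*Proof.* Consider an accepting run on such a word, starting in $s_0$. Some state $s$ occurs at infinitely many of the positions $|u_0\cdots u_i|$. Choose two of them, with indices $1\le i<j$, between which the run visits an accepting state. Then $(s_0,f,s)\in\sigma E^i=\sigma E$ for some $f$, and $(s,1,s)\in E^{j-i}=E$. This contradicts the assumption on $(\sigma,E)$. ∎

## 3. The ∃-Window Semantics

The *$k$-window language* and the *∃-window language* of $\mathcal B$ are
$$\mathfrak J_k(\mathcal B)=\{w:w\asymp_kw'\text{ for some }w'\in L(\mathcal B)\},\qquad \mathfrak J_\exists(\mathcal B)=\bigcup_{k\ge1}\mathfrak J_k(\mathcal B).$$
We consider three problems:

- *Containment:* is $\mathfrak J_\exists(\mathcal A)\subseteq\mathfrak J_\exists(\mathcal B)$?
- *Equivalence:* is $\mathfrak J_\exists(\mathcal A)=\mathfrak J_\exists(\mathcal B)$?
- *Universality:* is $\mathfrak J_\exists(\mathcal B)=\Sigma^\omega$?

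Equivalence consists of two containments, and universality is a special case of both other problems. So it suffices to prove upper bounds for containment and lower bounds for universality. Moreover, the left-hand automaton need not jump.

**Lemma 3.1.** *$\mathfrak J_\exists(\mathcal A)\subseteq\mathfrak J_\exists(\mathcal B)$ iff $L(\mathcal A)\subseteq\mathfrak J_\exists(\mathcal B)$.*

*Proof.* One direction holds because $L(\mathcal A)\subseteq\mathfrak J_\exists(\mathcal A)$. For the other, if $w\asymp_kw'\in L(\mathcal A)$ and $w'\asymp_{k'}w''\in L(\mathcal B)$, then $w\asymp_{kk'}w''$. ∎

Example 1.1 rules out a search for ultimately periodic counterexamples. The usual route through complementation and intersection is also unavailable.

**Proposition 3.2.** *The ∃-window languages are closed under neither intersection nor complement.*

*Proof.* They are closed under union, so it suffices to treat intersection. Let $L(\mathcal A)=(ca^*cb^*)^\omega$, $L(\mathcal B)=(ab+c)^\omega$ and $L=\mathfrak J_\exists(\mathcal A)\cap\mathfrak J_\exists(\mathcal B)$.

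Every word in $L$ lies in $\mathfrak J_k(\mathcal A)\cap\mathfrak J_k(\mathcal B)$ for some $k\ge2$. A $k$-round without $c$ would have to use one letter only, because of $\mathcal A$, and both $a$ and $b$, because of $\mathcal B$. Hence every word in $L$ has bounded gaps between its $c$'s.

Suppose that $L=\mathfrak J_\exists(\mathcal C)$ with $|\mathcal C|=m$. Since $(ca^mcb^m)^\omega\in L$, the automaton $\mathcal C$ accepts a word in which $c$ has density $1/(m+1)$. This word has infinitely many disjoint $c$-free factors of length $m$, and the accepting run repeats a state on each. Pumping the $i$-th such loop $i$ times gives a word of $L(\mathcal C)\subseteq L$ with unbounded gaps, a contradiction. ∎

One might instead hope that containment is always witnessed by a single window length. This fails too.

**Example 3.3.** Over $\Sigma=\{a,c\}$, let $L(\mathcal A)=(a^*c)^\omega$ and $L(\mathcal B)=c\,\Sigma^\omega$. Every word containing $c$ is in $\mathfrak J_\exists(\mathcal B)$, so containment holds. Yet $a^kc^\omega\notin\mathfrak J_k(\mathcal B)$ for every $k$.

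In this example only the first window needs to be long, which suggests the following relaxation. Let $\mathfrak J_{*,k}(\mathcal B)$ be the set of words $uy$, with $|u|$ a positive multiple of $k$, such that $u'y'\in L(\mathcal B)$ for some permutation $u'$ of $u$ and some $y'\asymp_ky$. In this situation $uy\asymp_{|u|}u'y'$, so
$$\mathfrak J_k(\mathcal B)\subseteq\mathfrak J_{*,k}(\mathcal B)\subseteq\mathfrak J_\exists(\mathcal B).\tag{1}$$

## 4. Deciding ∃-Window Containment

Fix Büchi automata $\mathcal A$ and $\mathcal B$, and let $n=|\mathcal A|+|\mathcal B|+d$. We call a quantity *small* if it is bounded by $n^{\mathrm{poly}(d)}$, for a polynomial independent of the input. Small quantities are at most exponential in $n$, and are polynomial in $n$ when $d$ is fixed.

### 4.1. Intuitive Overview

The main result of this section says that the first window is the only obstacle to a uniform window length.

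**Theorem 4.1.** *We can compute $K>0$, of small bit-length, such that $\mathfrak J_\exists(\mathcal A)\subseteq\mathfrak J_\exists(\mathcal B)$ iff $L(\mathcal A)\subseteq\mathfrak J_{*,K}(\mathcal B)$.*

The "if" direction follows from Lemma 3.1 and (1). For the converse, we must turn a word of $L(\mathcal A)$ outside $\mathfrak J_{*,K}(\mathcal B)$ into one outside every $\mathfrak J_k(\mathcal B)$.

Ramsey's theorem gives a prefix and a loop of $K$-rounds whose types form a rejecting pair. Since type profiles stabilize, for suitable larger $k$ there is a loop of $k$-rounds with the same type. We would like to run through these loops one after another, with $k$ growing.

By Observation 2.2, loops built for long rounds do not help $\mathcal B$ when it uses shorter rounds. The danger lies in the other direction. When $\mathcal B$ uses very long rounds, all the early loops fall into its first round and may change the type of that round.

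We prevent this by keeping the Parikh vectors of the prefixes inside one linear set on which types are constant. Each loop must then have its Parikh vector in the cone of the periods of that set. Type profiles do not record this information, but Lemmas 4.3 and 4.6 show that it too can be preserved as $k$ grows.

### 4.2. Proof of Theorem 4.1

**Cells.** We start by covering the Parikh vectors with linear sets on which the types of both automata are constant, and whose periods all have the same length.

**Lemma 4.2.** *There are a number $N>0$, computable in small time, and a finite family of pairs $(b,P)$, called* cells*, with the following properties.*

1. *Every cell has $|b|\le(d+1)N$ and at most $d$ periods, each of length $N$.*
2. *Both $\tau_{\mathcal A}$ and $\tau_{\mathcal B}$ are constant on $\mathrm{Lin}(b,P)$.*
3. *The sets $\mathrm{Lin}(b,P)$ cover $\mathbb N^\Sigma$.*
4. *If $(b,P)$ is a cell and $P'\subseteq P$, then $(b,P')$ is a cell.*
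5. *In small time we can test whether a pair satisfying Item 1 is a cell, and compute its two types.*

*Proof.* For each triple $(s,f,s')$ of either automaton, the vectors whose type contains that triple form the Parikh image of an NFA with at most $2n$ states. Apply Fact 2.1 to all these NFAs.

For each resulting linear set, extend its periods by unit vectors to a basis of $\mathbb Q^\Sigma$. By Cramer's rule, membership of $v$ in the set is a conjunction of conditions of the forms
$$\ell(v)\ge e,\qquad \ell(v)=e,\qquad \ell(v)\equiv e\pmod m,$$
where $\ell$ is an integer linear form. The number of conditions is small, and all their constants and coefficients are bounded in absolute value by a small number $D\ge1$. Thus the two types of $v$ are determined by:

- the residue of $v$ modulo $D!$; and
- for each form $\ell$, the value $\ell(v)$ if $|\ell(v)|\le D$, and its sign otherwise.

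Put $D'=d\cdot d!\,(D+1)^d$ and $N=D!\cdot D'!$. Declare $(b,P)$ a cell if it satisfies Item 1, every period is divisible by $D!$, and for every form $\ell$ and every $p\in P$ we have $\ell(p)=0$, $\ell(p)\ge0$ or $\ell(p)\le0$ according as $|\ell(b)|\le D$, $\ell(b)>D$ or $\ell(b)<-D$. Items 1, 2, 4 and 5 follow directly.

For Item 3, fix $v\in\mathbb N^\Sigma$. Let $\Pi$ be the polyhedron of nonnegative real vectors $x$ that satisfy, for each form $\ell$,
$$\ell(x)=\ell(v),\qquad \ell(x)\ge D+1\qquad\text{or}\qquad \ell(x)\le-D-1,$$
according as $|\ell(v)|\le D$, $\ell(v)>D$ or $\ell(v)<-D$. By Cramer's rule, the vertices of $\Pi$ have length at most $D'$, and its recession cone is generated by nonnegative integer vectors of length at most $D'$.

Scale these generators to length $N$. They remain integral and become divisible by $D!$. By the Minkowski–Weyl and Carathéodory theorems,
$$v=y+\sum_{p\in P}\nu_pp,$$
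where $y$ is a convex combination of vertices, $P$ consists of at most $d$ scaled generators, and $\nu_p\ge0$. Set $b=v-\sum_p\lfloor\nu_p\rfloor p$. Then $b$ is an integer point of $\Pi$ with $|b|\le D'+dN\le(d+1)N$. Hence $(b,P)$ is a cell and $v\in\mathrm{Lin}(b,P)$. ∎

**Rays and type profiles.** A *ray* is a cell $\rho=(b,\{p\})$ with $N$ dividing $|b|$. We denote its types by $\tau_{\mathcal A}(\rho)$ and $\tau_{\mathcal B}(\rho)$.

Call $k$ *admissible* if $N\mid k$ and $k>(d+1)N$. For admissible $k=tN$, the ray contains exactly one vector of length $k$, namely
$$\rho(k)=\Big(b-\frac{|b|}{N}\,p\Big)+t\,p.$$
Each entry is an affine function of $t$, with integer coefficients of absolute value at most $(d+1)N$.

**Lemma 4.3.** *If $|v|=k$ is admissible, then $v$ is a rational convex combination of vectors $\rho(k)$, for rays $\rho$ that have the same two types as $v$.*

*Proof.* Write $v=b+\sum_{p\in P}\lambda_pp$ for a cell $(b,P)$. Then $N$ divides $|b|$, and $m=\sum_p\lambda_p=(k-|b|)/N$ is positive. Each $(b,\{p\})$ is therefore a ray with the types of $v$, and $v=\sum_p(\lambda_p/m)(b+mp)$. ∎

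In particular, all admissible lengths have the same joint type profile, namely the set of pairs of types of rays. Lemma 4.3 adds that the rays describe the Parikh vectors behind this profile, up to averaging.

**Frames and loops.** A *frame* consists of a cell $(b,P)$ with $P\ne\emptyset$ and $N$ dividing $|b|$, a state $q$ of $\mathcal A$, and an idempotent type $E$ of $\mathcal B$, such that:

- **(F1)** $(q_0,f,q)\in\tau_{\mathcal A}(b)$ for some initial state $q_0$ and flag $f$;
- **(F2)** $(\tau_{\mathcal B}(b),E)$ is rejecting.

A *$k$-loop* for the frame is a nonempty word $z$, of length divisible by $k$, such that:

- **(L1)** $(q,1,q)\in\tau^k_{\mathcal A}(z)$ and $\tau^k_{\mathcal B}(z)=E$;
- **(L2)** $\mathfrak P(z)\in\mathrm{cone}(P)$.

Condition (L2) is what excludes a false counterexample in Example 3.3. There, a long prefix of $a$'s leaves $\mathcal B$ without a run, but every accepting loop of $\mathcal A$ contains $c$ and so leads out of the cell of that prefix.

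**Lemma 4.4.** *If $N\mid k$ and $L(\mathcal A)\not\subseteq\mathfrak J_{*,k}(\mathcal B)$, then some frame has a $k$-loop.*

*Proof.* Take $w\in L(\mathcal A)\setminus\mathfrak J_{*,k}(\mathcal B)$ and an accepting run of $\mathcal A$ on $w$. Starting from the positive multiples of $k$, we pass repeatedly to infinite subsets to obtain positions $x_0<x_1<\cdots$ with the following properties.

- The run is in the same state $q$ at every $x_i$, and visits an accepting state strictly between $x_i$ and $x_{i+1}$.
- For one cell $(b,P)$ we have $\mathfrak P(w[0:x_i])=b+\sum_p\lambda_p^{(i)}p$ for all $i$, with $\lambda_p^{(i)}\in\mathbb N$. This is possible because there are finitely many cells.
- Each sequence $(\lambda_p^{(i)})_i$ is nondecreasing, by Dickson's lemma.
- The type $\tau^k_{\mathcal B}(w[x_i:x_j])$ is the same type $E$ for all $i<j$, by Ramsey's theorem.

The last property makes $E$ idempotent. The second gives $P\ne\emptyset$, divisibility of $|b|$ by $N$, and, together with the first, (F1).

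Suppose that $(\tau_{\mathcal B}(b),E)$ were accepting. By Observation 2.2, we could then permute $w[0:x_0]$ freely, and permute the $k$-rounds of each $w[x_i:x_{i+1}]$, to obtain a word accepted by $\mathcal B$. This would put $w$ in $\mathfrak J_{*,k}(\mathcal B)$. Thus (F2) holds.

Finally, $z=w[x_0:x_1]$ satisfies (L1), and it satisfies (L2) by the third property. ∎

**The type graph.** Fix a frame. We describe its loops by a finite graph $G$ that does not depend on $k$.

The vertices are the triples $(r,f,\sigma)$, where $r$ is a state of $\mathcal A$, $f\in\{0,1\}$, and $\sigma$ is a type of $\mathcal B$. Their number is $V=2|\mathcal A|\cdot2^{2|\mathcal B|^2}$. For every vertex $(r,f,\sigma)$, ray $\rho$ and triple $(r,f',r')\in\tau_{\mathcal A}(\rho)$, there is an edge
$$(r,f,\sigma)\xrightarrow{\ \rho\ }\big(r',\max(f,f'),\sigma\,\tau_{\mathcal B}(\rho)\big).$$
There is also one *reset* edge, from $(q,1,E)$ to $(q,0,\mathrm{Id})$. A *tour* is a closed walk from $(q,0,\mathrm{Id})$ whose last edge is the reset edge.

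For admissible $k$, an edge labelled $\rho$ has weight $\rho(k)$, and the reset edge has weight $0$. We write $\mathrm{wt}_k(W)$ for the total weight of a walk $W$.

A *$k$-certificate* consists of a tour $W$ with at most $V^2$ edges, at most $d$ simple cycles $C_j$ that each share a vertex with $W$, and integers $m_0\ge1$ and $m_j,n_p\ge0$, such that
$$m_0\,\mathrm{wt}_k(W)+\sum_jm_j\,\mathrm{wt}_k(C_j)=\sum_{p\in P}n_p\,p.\tag{2}$$

**Lemma 4.5.** *For admissible $k$, a frame with a $k$-certificate has a $k$-loop.*

*Proof.* Repeat $W$ a total of $m_0$ times. For each $j$, insert $m_j$ copies of $C_j$ at the first visit to a vertex that it shares with $W$. The result is a tour whose weight is the left-hand side of (2).

Replace each edge labelled $\rho$ by a word with Parikh vector $\rho(k)$, and call the concatenation $z$. By (2), $z$ satisfies (L2). The reset edges cut the tour into nonempty walks from $(q,0,\mathrm{Id})$ to $(q,1,E)$. Each of them yields a word satisfying (L1). Since $E$ is idempotent, so does their concatenation $z$. ∎

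**Stretching a loop.** We now define the bound of Theorem 4.1:
$$Z=V^2(d+1)N,\qquad H=d!\,(2Z)^d,\qquad K=(H+1)N.$$
The number $K$ is admissible and has small bit-length.

**Lemma 4.6.** *If a frame has a $K$-loop, then it has a $k$-certificate for every multiple $k\ge K$ of $N$. For $k=K$, the integers in (2) can be chosen with small bit-length.*

*Proof.* Let $z$ be a $K$-loop whose rounds have Parikh vectors $v_1,\dots,v_m$. By (L1), there are vertices $g_0,\dots,g_m$ with $g_0=(q,0,\mathrm{Id})$ and $g_m=(q,1,E)$, such that every ray with the two types of $v_i$ labels an edge from $g_{i-1}$ to $g_i$.

Use Lemma 4.3 to write $v_i$ as a convex combination of vectors $\rho(K)$. Send one unit of flow from $g_{i-1}$ to $g_i$, divided among the corresponding edges according to the coefficients. Do this for every $i$, and send one unit along the reset edge. We obtain a nonnegative rational circulation $\varphi$ of total weight $\mathfrak P(z)$.

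The support of $\varphi$ is strongly connected and contains the reset edge. It therefore contains a tour $W$ that visits all its vertices and has at most $V^2$ edges. For a sufficiently small rational $\varepsilon>0$, subtracting $\varepsilon$ times the edge counts of $W$ from $\varphi$ leaves a nonnegative circulation. This is a nonnegative combination of simple cycles in the support, all of which meet $W$.

Since $\mathfrak P(z)\in\mathrm{cone}(P)$, it follows that $-\mathrm{wt}_K(W)$ is a nonnegative combination of the weights of these cycles and the vectors $-p$, for $p\in P$. By Carathéodory's theorem,
$$-\mathrm{wt}_K(W)=\mu_1h_1+\dots+\mu_rh_r,\qquad\mu_j\ge0,\tag{3}$$
where $h_1,\dots,h_r$ are linearly independent vectors of these two kinds. Here $1\le r\le d$, since $\mathrm{wt}_K(W)\neq0$.

Now keep $W$ and the chosen cycles and periods fixed, and let $k=tN$ vary. Let $Y(t)$ be the matrix with columns $h_1(t),\dots,h_r(t),-\mathrm{wt}_{tN}(W)$. Its entries are affine in $t$, with integer coefficients of absolute value at most $Z$. So every minor of $Y(t)$ is a polynomial of degree at most $d$, with integer coefficients whose absolute values sum to at most $H$.

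By Cauchy's bound, a nonzero polynomial of this kind has no real root $t\ge H+1$. Hence every minor is either identically zero, or nonzero and of constant sign on $[H+1,\infty)$.

Equation (3) concerns $t=H+1$. It follows that for every $t\ge H+1$, the matrix $Y(t)$ has rank $r$, and a fixed $r\times r$ minor $\Delta(t)$ of its first $r$ columns is nonzero. By Cramer's rule,
$$-\mathrm{wt}_{tN}(W)=\sum_{j=1}^r\frac{\Delta_j(t)}{\Delta(t)}\,h_j(t),$$
where each $\Delta_j$ is, up to a fixed sign, a minor of $Y$. The ratios are nonnegative at $t=H+1$, and thus for all $t\ge H+1$.

For integer $t$, multiplying by $|\Delta(t)|$ and rearranging gives (2). At $t=H+1$, all the integers involved are at most $H(H+1)^d$. ∎

**Splicing the loops.** It remains to combine loops for different window lengths into one word.

**Lemma 4.7.** *If a frame has a $k$-loop for every multiple $k$ of $K$, then $L(\mathcal A)\not\subseteq\mathfrak J_\exists(\mathcal B)$.*

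*Proof.* For $i\ge1$, let $k_i=i!\,K$ and let $z_i$ be a $k_i$-loop. After permuting its rounds, we may assume that $z_i$ itself labels a path of $\mathcal A$ from $q$ to $q$ with flag $1$. After replacing it by a power, we may also assume that $\mathfrak P(z_i)$ is a nonnegative *integer* combination of $P$. Both changes preserve (L1).

The lengths of the vectors in $\mathrm{Lin}(b,P)$ are exactly the multiples of $N$ from $|b|$ on. So, by (F1), there is a nonempty word $u_0$ that leads $\mathcal A$ from an initial state to $q$, such that $\mathfrak P(u_0)\in\mathrm{Lin}(b,P)$ and $|z_1|$ divides $|u_0|$.

Suppose that $u_0,\dots,u_{i-1}$ have been chosen and that $|z_i|$ divides $|u_0\cdots u_{i-1}|$. Appending copies of $z_i$ reaches every larger multiple of $|z_i|$. We can therefore choose a positive power $u_i$ of $z_i$ such that $|z_{i+1}|$ divides $|u_0\cdots u_i|$. Let $w=u_0u_1u_2\cdots$. By construction, $w\in L(\mathcal A)$.

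Fix $i\ge1$. The prefix $u_0\cdots u_{i-1}$ has length divisible by $k_i$, and its Parikh vector lies in $\mathrm{Lin}(b,P)$. Observation 2.2 gives
$$\tau_{\mathcal B}^{k_i}(u_0\cdots u_{i-1})\subseteq\tau_{\mathcal B}(b),\qquad\tau_{\mathcal B}^{k_i}(u_j)\subseteq\tau_{\mathcal B}^{k_j}(u_j)=E\quad\text{for all }j\ge i.$$
By (F2) and Lemma 2.3, $w\notin\mathfrak J_{k_i}(\mathcal B)$. Every positive integer divides some $k_i$, so $w\notin\mathfrak J_\exists(\mathcal B)$. ∎

We can now close the circle of implications.

**Proposition 4.8.** *The following are equivalent.*

1. $\mathfrak J_\exists(\mathcal A)\not\subseteq\mathfrak J_\exists(\mathcal B)$.
2. $L(\mathcal A)\not\subseteq\mathfrak J_{*,K}(\mathcal B)$.
3. *Some frame has a $K$-certificate whose integers are at most $H(H+1)^d$.*

*Proof.* Item 1 implies Item 2 by Lemma 3.1 and (1). Item 2 implies Item 3 by Lemmas 4.4 and 4.6.

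Assume Item 3. By Lemma 4.5, the frame has a $K$-loop. By Lemmas 4.6 and 4.5, it has a $k$-loop for every multiple $k$ of $K$. Lemma 4.7 then gives Item 1. ∎

This completes the proof of Theorem 4.1.

### 4.3. Upper Bounds

**Theorem 4.9.** *∃-window containment is in coNEXP, and in PSPACE for every fixed alphabet.*

*Proof.* We check Item 3 of Proposition 4.8 nondeterministically. By Lemma 4.2, a frame, a vertex of $G$ and an edge of $G$ each have a description of small size that can be verified in small time. The integers in (2) have small bit-length, and the walks of a certificate have at most $V^2+dV=2^{O(n^2)}$ edges in total. Thus a certificate can be guessed and verified in exponential time.

If $d$ is fixed, small means polynomial. We guess the frame and the integers, and then guess $W$ one edge at a time. Each cycle $C_j$ is guessed while $W$ is at a vertex that they share. We store only the current vertices, the length counters, and the accumulated left-hand side of (2). This takes polynomial space, and Savitch's theorem applies.

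We need not check that the guessed cycles are simple, since the proof of Lemma 4.5 works for arbitrary closed walks. ∎

### 4.4. Lower Bounds

For unrestricted alphabets, hardness already arises from words that are eventually constant.

**Theorem 4.10.** *∃-window universality is coNEXP-hard.*

*Proof.* By Lemma A.1 in the appendix, it is coNEXP-hard to decide whether an NFA $\mathcal N$ over a given alphabet $\Gamma$ has Parikh image $\mathbb N^\Gamma$. Add a letter $\#$, and let $\mathcal B$ accept $L(\mathcal N)\#^\omega$ together with all words that contain infinitely many letters of $\Gamma$.

A word with finitely many letters of $\Gamma$ belongs to $\mathfrak J_\exists(\mathcal B)$ iff these letters can be arranged into a word of $L(\mathcal N)$. Indeed, permutations preserve their counts, and one window can cover them all. Hence $\mathfrak J_\exists(\mathcal B)$ is universal iff $\mathfrak P(L(\mathcal N))=\mathbb N^\Gamma$. ∎

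For fixed alphabets, we space the relevant events so far apart that no window can reorder them indefinitely.

**Theorem 4.11.** *∃-window universality is PSPACE-hard over every fixed alphabet with at least two letters.*

*Proof.* Universality is PSPACE-complete for NFAs over $\{0,1\}$ in which all states are both initial and accepting [KRS09]. Let $\mathcal N$ be such an NFA. We work over $\{a,b\}$, and treat any further letters as $b$.

Consider a decoder that remembers a *background* letter $\beta$. On reading $\beta$, it emits nothing. On reading the other letter, it reads one more letter. If that letter is $\beta$, it emits $0$. Otherwise it emits $1$ and switches its background. After reading two consecutive copies of a letter, the decoder has that letter as background and has no decision pending, whatever its earlier state.

The automaton $\mathcal B$ first waits in a nonaccepting state. At any time it may start the decoder, with either background, and run $\mathcal N$ on the emitted symbols. All states of this second phase are accepting. If $\mathcal N$ is universal, then $\mathcal B$ accepts every infinite word, by König's lemma.

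Suppose instead that $u\notin L(\mathcal N)$. Then $u$ is nonempty, and no word containing $u$ has a run in $\mathcal N$. Write $u^\omega=e_3e_4\cdots$ and put $\beta_2=a$. Define $w$ by $w[0:6]=a^6$ and the following blocks $w[i!:(i+1)!]$, for $i\ge3$.

- If $e_i=1$, then $\beta_i\ne\beta_{i-1}$, and the block is filled with $\beta_i$.
- If $e_i=0$, then $\beta_i=\beta_{i-1}$, and the block is filled with $\beta_i$, except for the other letter at position $2\cdot i!$.

Let $w'\asymp_kw$. For $i\ge\max(k,3)$, the $i$-th blocks of $w$ and $w'$ differ at most in the position of the exceptional letter, which stays in $[2\cdot i!,\,3\cdot i!)$. In particular, the block of $w'$ ends with $\beta_i\beta_i$.

So, wherever the decoder is started on $w'$, its output ends with $e_je_{j+1}\cdots$ for some $j$, and therefore contains $u$. Thus $\mathcal B$ rejects $w'$, and $w\notin\mathfrak J_\exists(\mathcal B)$. ∎

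Theorems 4.9, 4.10 and 4.11 together prove Theorem 1.2.

## 5. From Round Simulation to ∃-Window Containment

Let $\mathcal T_1$ and $\mathcal T_2$ be deterministic letter-to-letter transducers with input alphabet $\Sigma_I$ and output alphabet $\Sigma_O$, and let $\Lambda\subseteq\Sigma_I^\omega$ be given by a Büchi automaton. Say that $\mathcal T_2$ *adaptively simulates* $\mathcal T_1$ on $\Lambda$ if for every $x\in\Lambda$ there are $k$ and $x'\asymp_kx$ with $\mathcal T_2(x')\asymp_k\mathcal T_1(x)$. This differs from the round simulation of [AA23] in that inputs are infinite and the round length may depend on the input.

**Corollary 5.1.** *Adaptive simulation is decidable in coNEXP, and in PSPACE for fixed alphabets.*

*Proof.* Assume that $\Sigma_I$ and $\Sigma_O$ are disjoint, and encode an input $x$ with output $y$ as $x_0y_0x_1y_1\cdots$. Two encodings are related by $\asymp_{2k}$ iff their inputs and their outputs are both related by $\asymp_k$.

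Let $\mathcal A$ accept the encodings for $\mathcal T_1$ with $x\in\Lambda$, and let $\mathcal B$ accept all encodings for $\mathcal T_2$. Both automata have polynomial size. Since $\mathfrak J_\exists(\mathcal B)=\bigcup_k\mathfrak J_{2k}(\mathcal B)$, adaptive simulation holds iff $L(\mathcal A)\subseteq\mathfrak J_\exists(\mathcal B)$. The claim follows from Lemma 3.1 and Theorem 4.9. ∎

## 6. Conclusion and Open Questions

We have determined the complexity of containment, equivalence and universality under the ∃-window semantics. Although the window length may vary without bound from word to word, Theorem 4.1 shows that in a valid containment this freedom is needed only on a finite prefix.

Two questions remain. First, since the languages are not closed under intersection, our algorithm does not decide emptiness of arbitrary Boolean combinations, such as $(\mathfrak J_\exists(\mathcal A_1)\cap\mathfrak J_\exists(\mathcal A_2))\setminus\mathfrak J_\exists(\mathcal B)$. Second, we do not know whether it is decidable if a given ∃-window language is $\omega$-regular.

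## Appendix A. Universality of Parikh Images

**Lemma A.1.** *Given an alphabet $\Gamma$ and an NFA $\mathcal N$ over $\Gamma$, deciding whether $\mathfrak P(L(\mathcal N))=\mathbb N^\Gamma$ is coNEXP-hard.*

*Proof.* Deciding whether $\mathfrak P(L(\mathcal N_1))\subseteq\mathfrak P(L(\mathcal N_2))$ for two NFAs, with the alphabet part of the input, is coNEXP-hard [HH16]. We reduce from this problem, using the standard description of runs by flows and ranks [SSMH04]. By adding fresh start and end letters to both languages, we may assume that $\mathcal N_1$ has one initial state $s_{\rm in}$ and one accepting state $s_{\rm fin}$.

Let $\Gamma$ contain letters $x_t$ and $y_t$ for every transition $t$ of $\mathcal N_1$, and a letter $r_s$ for every state $s$. We use the same symbols for the entries of a vector in $\mathbb N^\Gamma$. Let $\mathrm{in}(s)$ and $\mathrm{out}(s)$ be the sums of the $x_t$ over transitions entering and leaving $s$. Call a vector *valid* if the following hold.

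1. For every $s$, $\ \mathrm{in}(s)-\mathrm{out}(s)=[s=s_{\rm fin}]-[s=s_{\rm in}]$.
2. If $s\ne s_{\rm in}$ and $\mathrm{in}(s)>0$, then $y_t>0$ for some transition $t$ entering $s$.
3. If $t$ leads from $s$ to $s'$ and $y_t>0$, then $x_t>0$ and $r_s<r_{s'}$.

The $x$-parts of valid vectors are exactly the transition counts of accepting runs. Given a run, let $r_s$ be the time of its first visit to $s$ (or $0$ if there is none), and let $y$ mark the transitions by which states other than $s_{\rm in}$ are first entered. Conversely, in a valid vector, every state other than $s_{\rm in}$ that has a used outgoing transition also has a used incoming transition from a state of smaller rank. So all used transitions are reachable from $s_{\rm in}$ along used transitions, and Item 1 yields an Eulerian path to $s_{\rm fin}$.

The invalid vectors form a union of polynomially many sets, one for each way of violating a condition. Each is the Parikh image of an NFA of polynomial size. Indeed, a violation only requires certain letters to be present or absent, and at most one inequality $\#I-\#O\ge j$, where $I$ and $O$ are disjoint sets of letters and $j\in\{0,1,2\}$. (Self-loops cancel in Item 1, and a self-loop $t$ violates Item 3 whenever $y_t>0$.) Such an inequality describes the Parikh image of $I^j(IO+I+R)^*$, where $R$ is the set of remaining letters.

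Let $\mathcal N$ be the union of these NFAs with a copy of $\mathcal N_2$ that reads $x_t$ as the label of $t$ and ignores all other letters. Every invalid vector lies in $\mathfrak P(L(\mathcal N))$. A valid vector lies in it iff the word read by a corresponding run of $\mathcal N_1$ has a permutation in $L(\mathcal N_2)$. Hence $\mathfrak P(L(\mathcal N))=\mathbb N^\Gamma$ iff $\mathfrak P(L(\mathcal N_1))\subseteq\mathfrak P(L(\mathcal N_2))$. ∎
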